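\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\partial\mathbb{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}

\title{A short proof of the characterization of maps which almost preserve hyperbolic area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ivrii and Nicolau found six descriptions of the analytic self-maps of the unit disk which shrink the hyperbolic area of large hyperbolic disks by at most a constant factor. In this paper, we give a short proof of their theorem by comparing each condition with the boundedness of a conformally invariant entropy. The tools are the Schwarz lemma, the formulas of Jensen and Green, and the maximum principle. No stopping times, geometry of geodesic rays or structure theory of inner functions of finite entropy are needed.
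\end{abstract}

\section{Introduction}

Throughout, the unit disk $\D$ carries the hyperbolic metric with density $\lambda(z)=2/(1-|z|^2)$ and area element $dA_h=\lambda^2\,dA$. Its disks are denoted by $B_h(z,R)$. To an analytic map $F:\D\to\D$ we attach the functions
$$
\lambda_F=\frac{2|F'|}{1-|F|^2},\qquad D_F=\frac{\lambda_F}{\lambda},\qquad \mu=1-D_F .
$$
By the Schwarz lemma, $0\le D_F\le 1$. The function $\mu$ is called the \emph{M\"obius distortion} of $F$.

Let $m$ be Lebesgue measure on $\T$ with total mass one, and let $d\omega_z=\frac{1-|z|^2}{|\xi-z|^2}\,dm(\xi)$ be harmonic measure at $z$. For $\xi\in\T$, we put $|F'(\xi)|=\lim_{r\to1}|F'(r\xi)|$ if $F$ has a unimodular radial limit and $F'$ has a finite radial limit at $\xi$. At all other points we put $|F'(\xi)|=\infty$. An inner function has \emph{finite entropy} if $F'$ is in the Nevanlinna class, and then $O_{F'}$ stands for the outer factor of $F'$. An arc $I\subset\T$ with midpoint $\xi$ determines the point $z_I=(1-m(I))\xi$ and the Carleson square
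$$
Q_I=\{w: w/|w|\in I,\ 1-m(I)<|w|<1\}.
$$
Every point of $\D$ is of the form $z_I$.

Critical points are always counted with multiplicity. Maximal Blaschke products are defined through the following existence theorem of Heins \cite{heins} and Kraus \cite{kraus}; see \cite[Section 2]{KR}. If $\mathcal C$ is the critical set of a non-constant analytic self-map of $\D$, then there is a Blaschke product $F_{\mathcal C}$ with critical set $\mathcal C$ such that $\lambda_H\le\lambda_{F_{\mathcal C}}$ for every analytic self-map $H$ whose critical set contains $\mathcal C$. The self-maps with $\lambda_H\equiv\lambda_{F_{\mathcal C}}$ are the post-compositions of $F_{\mathcal C}$ with automorphisms of $\D$, and they are all Blaschke products. These are the \emph{maximal Blaschke products}. Thus a non-constant $F$ is a maximal Blaschke product if and only if
\begin{equation}\label{eq:maximal}
\lambda_H\le\lambda_F\quad\text{for every analytic $H:\D\to\D$ such that $H'/F'$ is analytic.}
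\end{equation}

Our purpose is to give a simpler proof of the main theorem of Ivrii and Nicolau \cite[Theorem 1.1]{IN24}. They say that a map satisfying (1) below \emph{almost preserves hyperbolic area}.

\begin{theorem}\label{main}
For an analytic map $F:\D\to\D$, the seven conditions below are equivalent.
\begin{enumerate}
\item[{\em (1)}] For some $c>0$, all $z\in\D$ and all $R>1$,
$$A_h\bigl(F(B_h(z,R))\bigr)>c\,A_h(B_h(z,R)).$$

\item[{\em (2)}] For some $C,\delta>0$ and all $z\in\D$,
$$\omega_z\Bigl\{\xi\in\T:|F'(\xi)|<C\,\frac{1-|F(z)|}{1-|z|}\Bigr\}\ge\delta .$$

\item[{\em (3)}] $|F'|<\infty$ a.e.\ on $\T$, $\log|F'|\in L^1(\T)$, and for some $C>0$ and all arcs $I$,
$$\biggl|\frac1{m(I)}\int_I\log|F'|\,dm-\log\frac{1-|F(z_I)|}{1-|z_I|}\biggr|\le C .$$

\item[{\em (4)}] $F$ is inner, has finite entropy, and for some $C>0$ and all $z\in\D$,
$$C^{-1}\,\frac{1-|F(z)|}{1-|z|}\le|O_{F'}(z)|\le C\,\frac{1-|F(z)|}{1-|z|}.$$

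\item[{\em (5)}] $F$ is inner, and to each $\varepsilon>0$ corresponds a $C(\varepsilon)>0$ such that every arc $I$ contains disjoint arcs $J_k$ with $\sum m(J_k)\le\varepsilon\,m(I)$ and
$$|F'(w)|\le C(\varepsilon)\,\frac{1-|F(z_I)|}{1-|z_I|},\qquad w\in Q_I\setminus\bigcup_kQ_{J_k}.$$

\item[{\em (6)}] For some $C>0$ and all arcs $I$,
$$\int_{Q_I}\mu(w)\,\frac{dA(w)}{1-|w|}\le C\,m(I).$$

\item[{\em (7)}] $F$ is a maximal Blaschke product, and for some $C>0$ and all arcs $I$,
$$\sum_{c\in Q_I:\,F'(c)=0}(1-|c|)\le C\,m(I).$$
\end{enumerate}
\end{theorem}

The proof is organized around the \emph{entropy of $F$ at $z$},
\begin{equation}\label{eq:entropy}
\E(z)=\int_{\T}\log|F'|\,d\omega_z-\log\frac{1-|F(z)|^2}{1-|z|^2},
\end{equation}
and the auxiliary condition
\begin{enumerate}
\item[(0)] $\ \sup_{z\in\D}\E(z)<\infty$.
\end{enumerate}
We will show that
$$
(0)\Rightarrow(1)\Rightarrow(2)\Rightarrow(0),\qquad (0)\Rightarrow(3)\Rightarrow(5)\Rightarrow(2),
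$$
and that each of (4), (6) and (7) is equivalent to (0).

\subsection*{Remarks}

\paragraph*{1.} We know of no proof of the whole theorem other than the original one. There, (1) and (2) are linked by a study of almost isometric geodesic rays. The implications $(2)\Rightarrow(3)$ and $(4)\Rightarrow(5)$ use dyadic stopping times, and the passage through (4) uses estimates for harmonic Bloch functions. Condition (7) is handled with \cite[Theorem 4.4]{kraus}, with results of Ivrii \cite{Ivr19} and Ivrii--Kreitner \cite{IK22} on the singular factor of $F'$, and with a theorem of Mortini--Nicolau \cite{MN} on Carleson--Newman products.

None of this is used here. The chain rule replaces the geodesic rays, and one application of the maximum principle replaces the iterated stopping time. Condition (7) comes from Jensen's formula and an explicit competitor in \eqref{eq:maximal}. Apart from the definition of maximal Blaschke products, we quote only textbook facts.

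\paragraph*{2.} The quantity $\E(z)$ is the Lyapunov exponent of \cite[Corollary 1.2]{IN24}, where (0) is obtained as a consequence of the theorem. We reverse this order. The inequality $\E\ge0$ is due to Dyakonov \cite{dyakonov}. Lemma \ref{lem:entropy} is a conformally invariant form of computations in \cite[Lemma 3.3]{Ivr19} and \cite[Section 5.1]{IN24}, and we prove it again. The idea of controlling multiplicities with Littlewood's inequality is also from \cite{IN24}.

\paragraph*{3.} The implication $(2)\Rightarrow(0)$ is a statement of John--Str\"omberg type \cite{stromberg}, and our argument is a harmonic measure version of the usual good-$\lambda$ iteration. Comparing two metrics through the logarithm of their ratio goes back to Ahlfors and Heins, and it is applied to maximal Blaschke products in \cite{KR, Ivr19}. Our estimate \eqref{eq:competitor} is a weak form of the inequality $D_F\ge|B|$, which Kraus \cite{kraus} obtained from curvature considerations. Among later works, \cite{IN25} establishes maximality for the larger class of maps with bounded compression, and \cite{BN} proves $L^p$ versions of the link between entropy and $\mu$, using stopping times.

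\bigskip

Section \ref{sec:prelim} collects the properties of the entropy. Conditions (1) and (2) are treated in Section \ref{sec:area}, Conditions (3), (4) and (5) in Section \ref{sec:means}, and Conditions (6) and (7) in Section \ref{sec:carleson}.

\section{Preliminaries}\label{sec:prelim}

We write $\M_ru=\int_{\T}u(r\xi)\,dm(\xi)$ for circular means, and set
$$
q_F(w)=\log\frac{1-|F(w)|^2}{1-|w|^2}\quad(w\in\D),\qquad q_F(\xi)=\log|F'(\xi)|\quad(\xi\in\T).
$$
We abbreviate $q=q_F$. In $\D$, the function $e^{q(w)}$ agrees with $(1-|F(w)|)/(1-|w|)$ up to a factor of $2$, and
\begin{equation}\label{eq:basic}
\log|F'|=q+\log D_F\le q,\qquad \Delta q=\lambda^2-\lambda_F^2\ge0 .
\end{equation}
The Julia--Carath\'eodory theorem \cite[Chapter 4]{shapiro} says that $q$ has non-tangential limit $q(\xi)\in(-\infty,\infty]$ at every $\xi\in\T$. In particular, $D_F(r\xi)\to1$ as $r\to1$ whenever $q(\xi)<\infty$.

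\subsection{Changing the base point}

For $a\in\D$, let
$$
\varphi_a(w)=\frac{a-w}{1-\bar aw},\qquad \kappa_a(w)=2\log\frac{2|1-\bar aw|}{1-|a|^2}.
$$
The involution $\varphi_a$ carries $\omega_a$ to $m$. The function $\kappa_a$ is harmonic and non-negative on $\overline\D$, with $\kappa_a(a)=\log4$. The mean value property of bounded harmonic functions therefore gives
\begin{equation}\label{eq:kappa-mean}
\int_{\T}\kappa_z\,d\omega_z=\int_{\T}\kappa_{F(z)}\circ F\,d\omega_z=\log4 .
\end{equation}
It is also immediate that for $\xi\in\T$,
\begin{equation}\label{eq:kappa-near}
\kappa_z(\xi)\le2\log(2K)\qquad\text{if }|\xi-z|\le K(1-|z|).
\end{equation}
We study $F$ near $z$ through the map
$$
F_z=\varphi_{F(z)}\circ F\circ\varphi_z .
$$
It fixes the origin, so $q_{F_z}\ge0$ by the Schwarz lemma. Moreover, $D_{F_z}=D_F\circ\varphi_z$.

\begin{lemma}\label{lem:chain}
Let $z\in\D$. For all $w\in\D$ and for almost all $w\in\T$,
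\begin{equation}\label{eq:chain}
q_{F_z}(\varphi_z(w))=q(w)-q(z)+\kappa_z(w)-\kappa_{F(z)}(F(w)).
\end{equation}
For all $w\in\overline\D$,
\begin{equation}\label{eq:julia}
q(z)\le q(w)+\kappa_z(w).
\end{equation}
\end{lemma}

\begin{proof}
In $\D$, we have $q_{G\circ H}=q_G\circ H+q_H$ and $q_{\varphi_a}=\log\frac4{1-|a|^2}-\kappa_a$. Applying these identities to $F_z\circ\varphi_z=\varphi_{F(z)}\circ F$ gives \eqref{eq:chain}. Since $q_{F_z}\ge0$ and $\kappa_{F(z)}\ge0$, we get \eqref{eq:julia}, which is a form of Julia's lemma. The boundary statements follow by taking radial limits.
\end{proof}

By \eqref{eq:julia} with $z=0$, the function $q$ is bounded below. Hence $\E(z)$ is well defined, possibly equal to $+\infty$, for every analytic self-map $F$.

\begin{lemma}\label{lem:entropy}
For $z\in\D$, the means $\M_rq_{F_z}$ increase with $r$, and
\begin{equation}\label{eq:three}
\E(z)=\lim_{r\to1}\M_rq_{F_z}=\frac1{2\pi}\int_\D\log\frac1{|w|}\,\bigl(1-D_{F_z}(w)^2\bigr)\,dA_h(w).
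\end{equation}
In particular, $\E\ge0$.
\end{lemma}

\begin{proof}
Put $G=F_z$. Integrating \eqref{eq:chain} against $\omega_z$ and using \eqref{eq:kappa-mean}, we find $\E(z)=\int_{\T}q_G\,dm$. By \eqref{eq:julia} for $G$ and \eqref{eq:kappa-near}, we have $0\le q_G(r\xi)\le q_G(\xi)+\log4$. So $\M_rq_G\to\E(z)$, by dominated convergence if $\E(z)<\infty$ and by Fatou's lemma otherwise. Finally, Green's formula and \eqref{eq:basic} give
$$
\M_rq_G=\frac1{2\pi}\int_{|w|<r}\log\frac r{|w|}\,(1-D_G^2)\,dA_h ,
$$
which increases to the last integral in \eqref{eq:three}.
\end{proof}

\subsection{Two auxiliary lemmas}

The first lemma says that maps of bounded entropy do not degenerate.

\begin{lemma}\label{lem:normal}
For every $M\ge0$ there is a constant $C_M$ with the following property. If $G:\D\to\D$ is analytic, $G(0)=0$ and $\M_rq_G\le M$ for all $r<1$, then
$$
\M_r\log|G'|\ \ge\ \M_r\log|GG'|\ \ge\ -C_M,\qquad 1/4\le r<1 .
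$$
\end{lemma}

\begin{proof}
The first inequality is trivial. By subharmonicity, it suffices to prove the second for $r=1/4$. If it fails, there are maps $G_n$ satisfying the hypotheses with $\M_{1/4}\log|G_nG_n'|\to-\infty$. By Montel's theorem, we may assume that $G_n\to G$ locally uniformly. On $\{|w|\le1/4\}$, the subharmonic functions $\log|G_nG_n'|$ are negative by the Schwarz lemma. Comparing them with their Poisson integrals shows that they tend to $-\infty$ in the interior of this disk. Thus $GG'\equiv0$, and so $G\equiv0$. But then $\M_rq_{G_n}\to\log\frac1{1-r^2}$, which exceeds $M$ for $r$ close to $1$.
\end{proof}

The second is the standard form of the maximum principle that we will use.

\begin{lemma}\label{lem:max}
Let $v\ge0$ be continuous in $\D$ and subharmonic in $\{v>0\}$. Then $v$ is subharmonic in $\D$. If $v$ is also bounded and has radial limit $0$ almost everywhere, then $v\equiv0$.
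\end{lemma}

\begin{proof}
The sub-mean value inequality is trivial at the zeros of $v$, so it holds on small circles around every point. Consequently, $v(rz)\le\int v(r\xi)\,d\omega_z(\xi)$ for $r<1$. Now let $r\to1$ and use bounded convergence.
\end{proof}

\section{Area and angular derivatives}\label{sec:area}

In this section, we prove that (0), (1) and (2) are equivalent. We use (2) in the following equivalent form: there are $L\ge0$ and $0<\delta<1$ such that
\begin{equation}\label{eq:two}
\omega_z\{\xi\in\T:q(\xi)\le q(z)+L\}\ge\delta,\qquad z\in\D .
\end{equation}
Note also that $F(B_h(z,R))$ and $F_z(B_h(0,R))$ have the same hyperbolic area, and that $A_h(\{|w|<r\})=4\pi r^2/(1-r^2)$.

\begin{proof}[$(0)\Rightarrow(1)$]
Let $M=\sup\E$, $G=F_z$ and $U=B_h(0,R)$ with $R>1$. For $a\in\D\setminus\{0\}$, Jensen's formula for $\varphi_a\circ G$ yields Littlewood's inequality, which is the middle step in
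$$
\sum_{G(w)=a}(1-|w|^2)\le\sum_{G(w)=a}\log\frac1{|w|^2}\le\log\frac1{|a|^2}\le\frac{1-|a|^2}{|a|^2}.
$$
In other words, the weight $|G|^2e^{-q_G}$ has sum at most $1$ over each fibre of $G$. Changing variables, we obtain
$$
A_h(G(U))\ge\int_U|G|^2e^{-q_G}D_G^2\,dA_h=\int_U|GG'|^2e^{-3q_G}\,dA_h .
$$
For $r\ge1/4$, the convexity of the exponential and Lemmas \ref{lem:entropy} and \ref{lem:normal} give
$$
\M_r\bigl(|GG'|^2e^{-3q_G}\bigr)\ge\exp\bigl(2\M_r\log|GG'|-3\M_rq_G\bigr)\ge e^{-2C_M-3M}.
$$
The disk $\{|w|<1/4\}$ has hyperbolic area $4\pi/15$, while $A_h(U)=4\pi\sinh^2(R/2)>\pi$. Hence (1) holds with $c=\frac12e^{-2C_M-3M}$.
\end{proof}

\begin{proof}[$(1)\Rightarrow(2)$]
We may assume that $c\le1$. Let $G=F_z$, $t=\log(2/c)$ and $U_r=\{|w|<r\}$. The map $G$ sends $U_r\cap\{q_G>t\}$ into $\{a:1-|a|^2>e^t(1-r^2)\}$, which has hyperbolic area at most $4\pi e^{-t}/(1-r^2)$. On the rest of $U_r$, we use only that $G$ does not increase hyperbolic area. For $r$ close to $1$, Condition (1) then gives
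$$
c\le\frac{e^{-t}}{r^2}+\frac{A_h(U_r\cap\{q_G\le t\})}{A_h(U_r)} .
$$
The last quotient is an average of $m\{\xi:q_G(s\xi)\le t\}$ over $0<s<r$, and its weight concentrates at $s=1$ as $r\to1$. Since $q_G(s\xi)\to q_G(\xi)$, Fatou's lemma shows that
$$
m\{\xi:q_G(\xi)\le t\}\ \ge\ \limsup_{s\to1}\,m\{\xi:q_G(s\xi)\le t\}\ \ge\ c/2 .
$$
By \eqref{eq:chain}, it follows that $q\le q(z)+t+\kappa_{F(z)}\circ F$ on a set of $\omega_z$-measure at least $c/2$. By \eqref{eq:kappa-mean} and Chebyshev's inequality, $\kappa_{F(z)}\circ F\le(4/c)\log4$ outside a set of $\omega_z$-measure at most $c/4$. This proves \eqref{eq:two} with $L=t+(4/c)\log4$ and $\delta=c/4$.
\end{proof}

\begin{proof}[$(2)\Rightarrow(0)$]
Consider the harmonic functions
$$
u_t(z)=\omega_z\{\xi\in\T:q(\xi)>t\},\qquad t\in\mathbb R,
$$
and put $T=L+(2/\delta)\log4$. We claim that
\begin{equation}\label{eq:gap}
u_t(z)\le1-\delta/2\quad\Longrightarrow\quad u_{t+T}(z)\le1-\delta .
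\end{equation}
Indeed, \eqref{eq:julia} shows that $\kappa_z\ge q(z)-t$ on $\{q\le t\}$. If this set has $\omega_z$-measure at least $\delta/2$, then \eqref{eq:kappa-mean} forces $q(z)-t\le(2/\delta)\log4$. Hence $q(z)+L\le t+T$, and \eqref{eq:two} gives the claim.

Let $\theta=(1-\delta)/(1-\delta/2)<1$ and $\Omega_t=\{u_t<1-\delta/2\}$. Define
$$
v=(u_{t+T}-\theta u_t)^+\ \text{ in }\Omega_t,\qquad v=0\ \text{ in }\D\setminus\Omega_t .
$$
On $\D\cap\partial\Omega_t$ we have $u_t=1-\delta/2$, so $u_{t+T}\le\theta u_t$ there by \eqref{eq:gap}. Thus $v$ is continuous, bounded, and harmonic where it is positive. For almost every $\xi$ with $q(\xi)>t$, we have $u_t(r\xi)\to1$, so $r\xi\notin\Omega_t$ for $r$ close to $1$. For almost every other $\xi$, we have $v(r\xi)\le u_{t+T}(r\xi)\to0$. By Lemma \ref{lem:max}, $v\equiv0$, that is,
$$
u_{t+T}\le\theta\,u_t\qquad\text{in }\Omega_t .
$$

Now fix $z$ and let $t_0=q(z)+L$. By \eqref{eq:two}, $z\in\Omega_t$ for every $t\ge t_0$. Therefore $u_{t_0+nT}(z)\le\theta^n$ for all $n\ge0$, and
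\[
\E(z)\le L+\int_{t_0}^\infty u_t(z)\,dt\le L+\frac T{1-\theta}.\qedhere
\]
\end{proof}

\section{Mean values and Lipschitz estimates}\label{sec:means}

In this section, we add (3), (4) and (5) to the list. If $I$ is an arc and $\xi\in I$, then $|\xi-z_I|\le5\,m(I)=5(1-|z_I|)$. Consequently,
\begin{equation}\label{eq:arc}
\kappa_{z_I}\le\log100\qquad\text{and}\qquad\frac{d\omega_{z_I}}{dm}\ge\frac1{25\,m(I)}\qquad\text{on }I .
\end{equation}

\begin{proof}[$(0)\Rightarrow(3)$]
Let $z=z_I$. The function $q-q(z)+\kappa_z$ is non-negative on $\T$ by \eqref{eq:julia}, and its integral against $\omega_z$ is $\E(z)+\log4$. Hence, by \eqref{eq:arc},
$$
-\log100\le\frac1{m(I)}\int_I\bigl(q-q(z)\bigr)\,dm\le25\,\bigl(\E(z)+\log4\bigr).
$$
As $q$ is bounded below, the case $I=\T$ shows that $q$ is integrable.
\end{proof}

\begin{proof}[$(3)\Rightarrow(5)$]
Since $|F'|<\infty$ almost everywhere, $F$ is inner. Fix an arc $I$ and $0<\varepsilon<1$. The function $q-q(z_I)+\log100$ is non-negative on $I$ by \eqref{eq:julia} and \eqref{eq:arc}. By (3), its mean over $I$ is at most a constant $C_1>0$ independent of $I$. Chebyshev's inequality shows that the set
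$$
E=\{\xi\in I:q(\xi)\le q(z_I)+C_1/\varepsilon\}
$$
satisfies $m(I\setminus E)\le\varepsilon\,m(I)$. Let $J_k$ be the components of $I\setminus\overline E$. Their total measure is at most $\varepsilon\,m(I)$, and each has an endpoint in $\overline E$.

Let $w\in Q_I\setminus\bigcup Q_{J_k}$. Either $w/|w|\in\overline E$, or $w/|w|$ lies in an arc $J_k$ with $m(J_k)\le1-|w|$. In both cases there is a $\xi\in E$ with $|\xi-w|\le8(1-|w|)$. By \eqref{eq:basic}, \eqref{eq:julia} and \eqref{eq:kappa-near},
\[
\log|F'(w)|\le q(w)\le q(\xi)+\log256\le q(z_I)+C_1/\varepsilon+\log256 .\qedhere
\]
\end{proof}

\begin{proof}[$(5)\Rightarrow(2)$]
Write $z=z_I$, take $\varepsilon=1/2$ and put $K=C(1/2)\,\frac{1-|F(z)|}{1-|z|}$. If $\xi\in I\setminus\bigcup J_k$, then $|F'(r\xi)|\le K$ for $|z|<r<1$. Since $F$ is inner, integration along the radius gives $1-|F(r\xi)|\le K(1-r)$ for almost every such $\xi$. Hence $|F'(\xi)|\le K$ at these points. By \eqref{eq:arc}, they form a set of $\omega_z$-measure at least $1/50$.
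\end{proof}

\begin{proof}[$(0)\Leftrightarrow(4)$]
If (0) holds, then $q$ is integrable on $\T$, so $F$ is inner. Moreover, $\log|F'(r\xi)|\le q(r\xi)\le q(\xi)+\log4$, so $F'$ is in the Nevanlinna class. We may therefore assume in both directions that $F$ is an inner function of finite entropy. The radial limits of $\log|F'|$ then equal $q$ almost everywhere, and the definition of the outer factor reads
$$
\log|O_{F'}(z)|=\int_{\T}q\,d\omega_z=q(z)+\E(z).
$$
Since $\E\ge0$, the estimates in (4) say precisely that $\E$ is bounded.
\end{proof}

\section{Carleson conditions}\label{sec:carleson}

It remains to treat (6) and (7). We use the conformally invariant form of the Carleson condition \cite[Lemma VI.3.3]{garnett}: for a locally finite positive measure $\sigma$ on $\D$,
\begin{equation}\label{eq:carleson}
\sup_I\frac1{m(I)}\int_{Q_I}(1-|w|)\,d\sigma(w)<\infty
\quad\Longleftrightarrow\quad
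\sup_{z\in\D}\int_\D(1-|\varphi_z|^2)\,d\sigma<\infty .
\end{equation}

\subsection{M\"obius distortion}

\begin{proof}[$(0)\Leftrightarrow(6)$]
By \eqref{eq:carleson} with $d\sigma=\mu\,dA_h$, Condition (6) means that
$$
\int_\D(1-|\varphi_z|^2)\,\mu\,dA_h=\int_\D(1-|w|^2)\bigl(1-D_{F_z}(w)\bigr)\,dA_h(w)
$$
is bounded in $z$. Compare the right side with the integral in \eqref{eq:three}. The disk $\{|w|\le1/4\}$ contributes at most an absolute constant to each, and outside this disk the two integrands are comparable.
\end{proof}

\subsection{Critical points}

Each of (0) and (7) implies that $F$ is non-constant. Let $c$ run over its critical points, so that $\varphi_z(c)$ runs over those of $F_z$. Jensen's formula for $F_z'$ gives
\begin{equation}\label{eq:jensen}
\lim_{r\to1}\M_r\log|F_z'|=\M_{1/4}\log|F_z'|+N(z),
\end{equation}
where
$$
N(z)=\sum_c\log\frac1{\max(|\varphi_z(c)|,1/4)}\ \asymp\ \sum_c\bigl(1-|\varphi_z(c)|^2\bigr).
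$$
By \eqref{eq:carleson} with $\sigma=\sum\delta_c$, the Carleson condition in (7) means that $N$ is bounded.

\begin{proof}[$(0)\Rightarrow(7)$]
Let $M=\sup\E$. Since $\log|F_z'|\le q_{F_z}$, the left side of \eqref{eq:jensen} is at most $M$. Lemma \ref{lem:normal} then gives $N\le M+C_M$.

To verify \eqref{eq:maximal}, let $H:\D\to\D$ be analytic with $H'/F'$ analytic, and set
$$
v=\log^+\frac{\lambda_H}{\lambda_F}=\log^+\biggl(\Bigl|\frac{H'}{F'}\Bigr|\,\frac{1-|F|^2}{1-|H|^2}\biggr).
$$
This function is continuous in $\D$, and $\Delta v=\lambda_H^2-\lambda_F^2\ge0$ where $v>0$. So $v$ is subharmonic. By the Schwarz lemma, $v\le\log(1/D_F)$. This has two consequences. First, $v$ is bounded, because
$$
v(z)\le\M_{1/4}(v\circ\varphi_z)\le\M_{1/4}\bigl(q_{F_z}-\log|F_z'|\bigr)\le M+C_M .
$$
Second, $v(r\xi)\to0$ whenever $q(\xi)<\infty$, hence almost everywhere. By Lemma \ref{lem:max}, $v\equiv0$.
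\end{proof}

\begin{proof}[$(7)\Rightarrow(0)$]
Let $B$ be the Blaschke product whose zeros are the critical points of $F$. For $a\in\D$, the self-map $H=\varphi_aB^2$ vanishes at $a$, and its derivative is divisible by $B$. Hence \eqref{eq:maximal} gives
\begin{equation}\label{eq:competitor}
D_F(a)\ge D_H(a)=|B(a)|^2 .
\end{equation}
It follows that
$$
q_{F_z}=\log|F_z'|-\log D_{F_z}\le\log|F_z'|-2\log|B\circ\varphi_z| .
$$
Since $B\circ\varphi_z$ is a Blaschke product, $\M_r\log|B\circ\varphi_z|\to0$ as $r\to1$; see \cite[Theorem II.2.4]{garnett}. Taking means and using \eqref{eq:three}, \eqref{eq:jensen} and the Schwarz lemma, we conclude that
\[
\E(z)\le\M_{1/4}\log|F_z'|+N(z)\le\log\tfrac{16}{15}+N(z).\qedhere
\]
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{remark}
In $(0)\Rightarrow(7)$, one can also see directly that the inner function $F$ is a Blaschke product. A non-trivial singular factor would give $F$ the non-tangential limit $0$ at some $\xi\in\T$. Then $F_{r\xi}\to0$ locally uniformly as $r\to1$, contrary to Lemma \ref{lem:normal}.
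\end{remark}

\end{document}
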